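# A short proof of the iterated-logarithm asymptotics of the Yang–Mills flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haiden, Katzarkov, Kontsevich and Pandit proved that, along the Yang–Mills flow on a holomorphic bundle over a compact Riemann surface, the logarithm of the metric is a combination of $t,\log t,\log\log t,\dots$ up to a bounded error. We give a short proof. We put the $\bar\partial$-operator in a time-independent normal form, and compare the flow with an explicit diagonal metric by one scalar Gronwall inequality. The proof uses no lattice theory, no auxiliary flow and no corrected approximate solution.

## 1. Introduction

Let $X$ be a compact connected Riemann surface with Kähler form $\omega$, and put $\mathrm{Vol}=\int_X\omega$. Let $E$ be a holomorphic vector bundle on $X$, of slope $\mu(E)$. The Yang–Mills flow on Hermitian metrics is
$$h^{-1}\partial_t h=-2i\Lambda F_h+4\pi\mu(E)/\mathrm{Vol}. \tag{1}$$
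It has a solution on $[0,\infty)$ for every initial metric [D2]. Put $\ell_0=t$ and $\ell_{j+1}=\log\ell_j$, and order $\bigoplus_j\mathbb R\ell_j$ by growth as $t\to\infty$.

**Theorem 1** ([HKKP1, Theorem 1.1]). *There is a unique filtration $0=E_0\subsetneq\dots\subsetneq E_N=E$ by holomorphic subbundles, with labels $\beta_1<\dots<\beta_N$ in $\bigoplus_j\mathbb R\ell_j$, that has the following property. For every solution $h$ of (1), every smooth splitting $E=\bigoplus V_k$ of the filtration, and all fixed metrics $H_k$ on $V_k$, there is a constant $C$ such that*
$$C^{-1}\bigoplus_k e^{\beta_k(t)}H_k\ \le\ h(t)\ \le\ C\bigoplus_k e^{\beta_k(t)}H_k \tag{2}$$
*on $X$ for all large $t$. Each $E_k/E_{k-1}$ is a direct sum of stable bundles of one slope $\mu_k$, and the coefficient of $t$ in $\beta_k$ is $4\pi(\mu(E)-\mu_k)/\mathrm{Vol}$.*

In particular $\log\|h(t)|_{E_k}\|=\beta_k+O(1)$ uniformly on $X$. This is the meaning of the formula printed as $\|\log h|_{E_k}\|=\beta_k+O(1)$ in [HKKP1], since labels can be negative. Our sign for the coefficient of $t$ is the one derived in [HKKP1, §4.3]; the statement in the introduction there has it reversed.

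### Previous proofs

The limit of the associated connections was determined by Daskalopoulos [Da] and Råde [R]. I know of two approaches to the finer statement above.

The original proof [HKKP1] starts from the theory of weight filtrations in modular lattices [HKKP2]. It develops Hodge theory for "lozenge algebras", applies King's theorem, and builds a tower of auxiliary flows. At each level it changes the time variable and adds a Green's operator correction, to obtain a solution up to an error integrable in $t$. A comparison principle for metrics finishes the proof.

Lam [L1] proves the result for semistable bundles with locally free graded object on Kähler manifolds of any dimension. He reduces to a finite-dimensional slice by the Łojasiewicz and normal form techniques of Chen–Sun [CS]. He then proves a general theorem on moment map flows, conjectured by Ibáñez Núñez [IN]. In [L2] he gives a less technical reduction to a slice, for flows on Fano manifolds; the asymptotics there still rest on the finite-dimensional theorem. These methods also cover flows that are not treated here.

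### What is new

The contribution is the proof, which is complete in §§2–4. The recursion is carried out only on the holomorphic structure, with no time variable (Proposition 2). It produces commuting endomorphisms $r_j$, and we compare $h$ directly with $\exp\sum\ell_jr_j$.

This metric does not in general solve (1) up to an integrable error. For a non-split extension of two line bundles of degree zero, the error is $t^{-1}$ times a fixed section, which is nonzero in genus at least two. However, that section is a divergence, and $t^{-1}$ is *square* integrable. Lemma 5 is the general form of this observation. The negative gradient term in the Bochner formula absorbs such an error, at all time scales at once. This replaces the auxiliary flows, the corrections and the comparison principle.

Two complements are proved in §5. The argument works in any dimension when the Harder–Narasimhan–Seshadri quotients are locally free, including for unstable bundles. On a curve, the filtration is the iterated weight filtration of [HKKP1, HKKP2].

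### Inputs and credit

Besides long-time existence and textbook linear analysis (Hodge decomposition, the Poincaré inequality, the scalar heat equation), we use two classical facts.

* $E$ has a filtration by subbundles whose successive quotients are stable with non-increasing slopes (Harder–Narasimhan and Jordan–Hölder).
* A bundle has a metric with $i\Lambda F$ a constant scalar if and only if it is a direct sum of stable bundles of equal slope (Narasimhan–Seshadri [NS], in the form of [D1]).

The idea of recursing on the harmonic part of weight $-1$ comes from [HKKP1, HKKP2]. The norm minimisation in Lemma 3 goes back to Kempf [Ke] and Ness [Ne], and is used for weight filtrations in [HKKP2, §3] and [IN]. The second half of that lemma is the argument of Kempf–Ness [KN] and King [Ki]. Lemma 4 is a nilpotent version of Kuranishi's gauge fixing. Both lemmas are proved in full. The identities of §2 are standard [D2, S].

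## 2. Notation and curvature identities

Fix a Hermitian metric $H$ on $E$, and regard other metrics as positive Hermitian endomorphisms $P$. For a $\bar\partial$-operator $D$, let $F_{D,P}$ be the Chern curvature and put
$$K(D,P)=2i\Lambda F_{D,P}-4\pi\mu(E)/\mathrm{Vol},\qquad K(D)=K(D,1).$$

A *form* means a smooth $\operatorname{End}E$-valued $(0,1)$-form. On endomorphisms we use $\langle a,b\rangle=\int\operatorname{tr}(ab^*)\,\omega$. We use the same product on forms, normalised by $|d\bar z|^2=4$ at a point where $\omega=\frac i2dz\wedge d\bar z$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_1$ for the $L^1$ norm.

Let $\nabla$ be the Chern connection of $(D,H)$. At such a point $\Delta=-4\partial_z\partial_{\bar z}$ and $[s,D]=-\nabla_{\bar z}s\,d\bar z$. The usual formulas for the change of curvature read
$$K(D+a\,d\bar z)=K(D)+4\big(\nabla_za+\nabla_{\bar z}a^*+[a,a^*]\big),\qquad K(D,P)=K(D)-4\nabla_{\bar z}(P^{-1}\nabla_zP). \tag{3}$$
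Integrating the first by parts gives, for a form $w$ and a Hermitian endomorphism $s$,
$$\langle K(D+w),s\rangle=\langle K(D),s\rangle+2\operatorname{Re}\langle[s,D],w\rangle+\langle[s,w],w\rangle. \tag{4}$$
The second gives the pointwise identities
$$\begin{aligned}\operatorname{tr}\big(PK(D,P)\big)&=\operatorname{tr}\big(PK(D)\big)+\Delta\operatorname{tr}P+\big|[P,D]P^{-1/2}\big|^2,\\ \operatorname{tr}K(D,P)&=\operatorname{tr}K(D)+\Delta\log\det P.\end{aligned} \tag{5}$$

Let $r$ be Hermitian with constant eigenvalues. An endomorphism, form or operator $w$ has *$r$-weight $c$* if $[r,w]=cw$. Then $e^{\tau r}we^{-\tau r}=e^{\tau c}w$. The spectral projections of $r$ split every endomorphism or form into mutually orthogonal components of pure weight. Its *weights* are those of the nonzero components. The same applies to several commuting $r$'s.

"Projection" always means orthogonal projection. A projection $p$ is *$w$-invariant* if $(1-p)wp=0$.

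## 3. A normal form

**Proposition 2.** *There are a metric $H$, a $\bar\partial$-operator $\phi_0$, forms $\phi_1,\dots,\phi_m,\nu_0,\dots,\nu_m$, and commuting Hermitian endomorphisms $r_0,\dots,r_m$ with constant eigenvalues, such that $\bar\partial_E$ is conjugate to*
$$D=\sum_{j=0}^m(\phi_j+\nu_j)$$
*and the following hold. Put $A_0=C^\infty(X,\operatorname{End}E)$ and*
$$A_{j+1}=\{a\in A_j:[a,\phi_j]=[a^*,\phi_j]=0\}.$$

**(a)** *With respect to $(r_0,\dots,r_m)$, the weight of $\phi_j$ is $-1$ in positions $1,\dots,j$ and $0$ elsewhere. Every weight of $\nu_j$ agrees with that of $\phi_j$ in positions $0,\dots,j-1$ and is strictly smaller in position $j$.*

**(b)** *$K(\phi_0)=-r_0$, and $\langle[s,\phi_j],\phi_j\rangle=-\langle s,r_j\rangle$ for $j\ge1$ and $s\in A_j$.*

**(c)** *$A_i\phi_iA_i$ is orthogonal to $[A_j,\phi_j]$ whenever $i>j$.*

Each stage of the construction produces a *triangular decomposition* over a $*$-algebra $A$. By this we mean a sum $\phi+\eta+\nu$, together with commuting Hermitian $r,n\in A$ with constant eigenvalues (integers in the case of $n$), such that:

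* $\phi$ and $\eta$ have one common $r$-weight, and all $r$-weights of $\nu$ are smaller;
* $\phi$ has $n$-weight $0$, and all $n$-weights of $\eta$ are negative.

### Stage 0

Take a filtration of $E$ with stable quotients $Q_1,Q_2,\dots$ of non-increasing slopes. Split it smoothly, with projections $e_i$. Let $H$ be the orthogonal sum of Narasimhan–Seshadri metrics on the $Q_i$, and let $\phi_0$ be the sum of their $\bar\partial$-operators. Put
$$r_0=-K(\phi_0)=\frac{4\pi}{\mathrm{Vol}}\sum_i\big(\mu(E)-\mu(Q_i)\big)e_i,\qquad n=\sum_i i\,e_i .$$
The form $\bar\partial_E-\phi_0$ has negative $n$-weights and non-positive $r_0$-weights. Separating its component of $r_0$-weight $0$ gives a triangular decomposition $\bar\partial_E=\phi_0+\eta+\nu$ over $A_0$.

The algebra $A_1$ consists of the endomorphisms that are parallel for the Chern connection of $(\phi_0,H)$. Evaluation at a point identifies it with a $*$-algebra of matrices. Its elements have constant eigenvalues, and $\langle a,b\rangle=\mathrm{Vol}\cdot\operatorname{tr}(ab^*)$ on it.

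### Two lemmas

**Lemma 3.** *Let $A\subset A_1$ be a unital $*$-subalgebra. Let $\alpha$ be a form whose weights for some Hermitian element of $A$ are all negative. Then some $A^\times$-conjugate of $\alpha$ has a triangular decomposition over $A$ in which $\phi$ and $\eta$ have $r$-weight $-1$ and*
$$\langle[s,\phi],\phi\rangle=-\langle s,r\rangle\qquad(s\in A). \tag{6}$$

*Proof.* **Choice of $r$.** Let $R$ be the set of Hermitian $r\in A$ for which all weights of $\alpha$ are $\le-1$. It is nonempty by scaling. It is closed, being defined by the inequalities $\|e^{\tau r}\alpha e^{-\tau r}\|\le e^{-\tau}\|\alpha\|$ for $\tau\ge0$. Choose $r\in R$ of least norm.

Let $B$ be the commutant of $r$ in $A$, and let $\psi$ be the component of $\alpha$ of $r$-weight $-1$. If $p\in B$ is a $\psi$-invariant projection, the $p$-weights of $\psi$ are $\ge0$. Hence $r-\tau p\in R$ for small $\tau>0$. Also $r+\tau\cdot1\in R$ for all real $\tau$. Minimality gives
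$$\operatorname{tr}r=0,\qquad \operatorname{tr}(rp)\le0\quad\text{for every $\psi$-invariant projection }p\in B. \tag{7}$$

**Choice of $n$.** Take a maximal chain $0=p_0<\dots<p_l=1$ of $\psi$-invariant projections in $B$ with $\operatorname{tr}(rp_i)=0$. Put
$$e_i=p_i-p_{i-1},\qquad n=\sum_i i\,e_i,\qquad B_i=e_iBe_i,\qquad \psi_i=e_i\psi e_i.$$
Then $\psi-\sum\psi_i$ has negative $n$-weights. If $p\in B_i$ is a $\psi_i$-invariant projection other than $0$ and $e_i$, then $p_{i-1}+p$ is $\psi$-invariant. So (7) and maximality give $\operatorname{tr}(rp)<0$.

**Solving (6).** Work on the image of $e_i$, and for Hermitian $s\in B_i$ put
$$\mathcal F(s)=\|e^{s/2}\psi_ie^{-s/2}\|^2+\langle s,r\rangle .$$
Adding a multiple of $e_i$ to $s$ does not change $\mathcal F$, so consider traceless $s\ne0$. If $\psi_{i,c}$ are the $s$-weight components of $\psi_i$, then
$$\mathcal F(\tau s)=\sum_ce^{\tau c}\|\psi_{i,c}\|^2+\tau\langle s,r\rangle .$$
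This is convex in $\tau$, and it tends to $+\infty$ as $\tau\to+\infty$. The latter is clear if a positive weight occurs. Otherwise the spectral projections $q_c\in B_i$ of $s$ for $(-\infty,c]$ are $\psi_i$-invariant, and
$$\operatorname{tr}(rs)=-\int_{\mathbb R}\operatorname{tr}(rq_c)\,dc>0 .$$
Thus the set of traceless $s$ with $\mathcal F(s)\le\mathcal F(0)$ is closed, star-shaped about $0$, and contains no ray. It is therefore compact, and $\mathcal F$ attains its minimum at some $s_i$. Put $g_i=e^{s_i/2}\in B_i^\times$.

For $g\in B_i^\times$, polar decomposition gives
$$\mathcal F(\log g^*g)=\|g\psi_ig^{-1}\|^2+\mathrm{Vol}\sum_c c\,\log\big|\det\big(g|_{\operatorname{im}e_i\cap\ker(r-c)}\big)\big|^2 .$$
The last term is a homomorphism in $g$. Differentiating along $g=e^{\tau s/2}g_i$ at $\tau=0$ gives (6) for $g_i\psi_ig_i^{-1}$ and Hermitian $s\in B_i$. By linearity it holds for all $s\in B_i$.

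Now conjugate $\alpha$ by $\sum g_i$, which commutes with $r$ and $n$. We get a triangular decomposition with $\phi=\sum g_i\psi_ig_i^{-1}$. Both sides of (6) depend only on the component of $s$ of $(r,n)$-weight $(0,0)$. That component lies in $\bigoplus B_i$, so (6) holds on $A$. ∎

**Lemma 4.** *In the decomposition of Stage 0 or of Lemma 3, one can arrange that $\eta\perp[A,\phi]$. This is achieved by a further conjugation by an element of $A^\times$ commuting with $r$, and $\phi,r,n$ stay the same.*

*Proof.* Suppose the components of $\eta$ of $n$-weight $>-d$ are already orthogonal to $[A,\phi]$, and let $\eta_{-d}$ be the component of weight $-d$. Choose $b\in A$ with
$$\eta_{-d}+[b,\phi]\perp[A,\phi].$$
This is possible by Hodge decomposition at Stage 0, and by linear algebra otherwise. The map $b\mapsto[b,\phi]$ is homogeneous for the orthogonal $(r,n)$-grading. So we may replace $b$ by its component of weight $(0,-d)$, which is nilpotent.

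Conjugation by $1+b$ preserves $r$-weights and adds $[b,\phi+\eta](1+b)^{-1}$ to $\eta$. This is $[b,\phi]$ plus terms of $n$-weight $<-d$. Repeat for $d=1,2,\dots$; only finitely many $n$-weights exist. ∎

### Proof of Proposition 2

After each stage $j$, starting with $j=0$, apply Lemma 4. Call the resulting $r,\phi,\nu,\eta$ respectively $r_j,\phi_j,\nu_j,\alpha_{j+1}$. The element $n$ of that stage lies in $A_{j+1}$, so Lemma 3 applies to $(A_{j+1},\alpha_{j+1})$. If $\alpha_{j+1}=0$, stop and put $m=j$. Otherwise Lemma 3 gives stage $j+1$. Every conjugation is applied to the whole operator, and we keep the names $\nu_i$ for the conjugated forms.

The process stops. Indeed, if $j\ge1$ and $\alpha_j\neq0$, then $r_j\ne0$. Taking $s=r_j$ in (6) gives $\|\phi_j\|=\|r_j\|\neq0$. Hence $[r_j,\phi_j]=-\phi_j\ne0$, and $\dim A_{j+1}<\dim A_j$.

Next, $A_{j+1}$ commutes with $r_j$. For $j=0$, parallel endomorphisms commute with the curvature. For $j\ge1$, equation (6) determines $r_j\in A_j$ from $\phi_j$. So conjugation by a unitary element of $A_{j+1}$ fixes $r_j$, and such elements span $A_{j+1}$.

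Therefore the conjugations after stage $j$, and all $r_i$ with $i>j$, commute with $\phi_j$ and $r_j$. In particular the earlier stages are not disturbed, and (b) holds.

Let $W_{j+1}$ be the linear span of $A_{j+1}\alpha_{j+1}A_{j+1}$. It contains $A_i\phi_iA_i$ and $\nu_i$ for all $i>j$. Its elements have the same $r_j$-weight as $\phi_j$, which gives (a). Finally, $[A_j,\phi_j]$ is a bimodule over the $*$-algebra $A_{j+1}$, hence so is its orthogonal complement. By Lemma 4,
$$W_{j+1}\perp[A_j,\phi_j], \tag{8}$$
which gives (c). ∎

## 4. Proof of Theorem 1

We may assume $\bar\partial_E=D$. This section uses only properties (a)–(c). Throughout, $t$ is large and $C$ denotes constants independent of $t$. Put
$$\beta=\sum_{j=0}^m\ell_jr_j,\qquad \varepsilon_j=\dot\ell_j^{\,1/2}=e^{-(\ell_1+\dots+\ell_j)/2}.$$
Thus $\varepsilon_0=1$, $\varepsilon_{j+1}/\varepsilon_j\to0$ and $\dot\beta=\sum\varepsilon_j^2r_j$. By (a),
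$$D_t:=e^{\beta/2}De^{-\beta/2}=\Phi_t+\nu(t),\qquad \Phi_t=\sum_{j=0}^m\varepsilon_j\phi_j,\qquad \|\nu(t)\|_{C^1}^2\le C\sum_{j=0}^m\dot\ell_je^{-c\ell_j}$$
for some $c>0$. Also $(\varepsilon_j^2/\varepsilon_{j-1})^2=\dot\ell_{j-1}/\ell_{j-1}^2$. Hence the function
$$\delta(t)=\|\nu(t)\|_{C^0}+\sum_{j=1}^m\frac{\varepsilon_j^2}{\varepsilon_{j-1}}\qquad\text{satisfies}\qquad\int^\infty\delta^2\,dt<\infty .$$

### The error estimate

**Lemma 5.** *There is a constant $C$ such that, for all large $t$ and all Hermitian $s\in A_0$,*
$$\big|\langle K(D_t)+\dot\beta,\,s\rangle\big|\le C\delta\,\|[s,D_t]\|_1+C\delta^2\|s\|_1 .$$

*Proof.* Let $\pi_j$ be the $L^2$ projection onto $A_j$, with $\pi_0=\mathrm{id}$. The elements $s_j=\pi_js-\pi_{j+1}s$, for $0\le j\le m$, are Hermitian and satisfy
$$\|s_j\|_1\le C\|[s_j,\phi_j]\|_1. \tag{9}$$
For $j\ge1$ this holds because $[\,\cdot\,,\phi_j]$ is injective on the finite-dimensional space of Hermitian elements of $A_j\cap A_{j+1}^\perp$. For $j=0$ it is the $L^1$ Poincaré inequality for sections orthogonal to the parallel ones, since $|\nabla_zs_0|=|\nabla_{\bar z}s_0|$.

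By (c), the spaces $U_j=[A_j,\phi_j]$ are mutually orthogonal. For $j\ge1$ they are finite-dimensional spaces of smooth forms, so the projections onto them are bounded in $L^1$. Consequently $\sum_{j=0}^m\|u_j\|_1\le C\|\sum_{j=0}^m u_j\|_1$ for $u_j\in U_j$. Now
$$[s,\Phi_t]=\sum_j\varepsilon_j[s_j,\phi_j]+\sum_{j<i}\varepsilon_i[s_j,\phi_i].$$
By (9), the first sum has $L^1$ norm at least $C^{-1}\sum\varepsilon_j\|s_j\|_1$. The second has norm at most $C\sum\varepsilon_{j+1}\|s_j\|_1$, which is absorbed for large $t$. So $\sum\varepsilon_j\|s_j\|_1\le C\|[s,\Phi_t]\|_1$. As $s-\pi_js=s_0+\dots+s_{j-1}$, we get
$$\|s-\pi_js\|_1\le C\varepsilon_{j-1}^{-1}\|[s,\Phi_t]\|_1\qquad(1\le j\le m). \tag{10}$$

Expand $K(\Phi_t)$ about $\phi_0$ by (4). We have $K(\phi_0)+r_0=0$ by (b), and $\langle[s,\phi_0],\phi_i\rangle=0$ for $i\geq1$ by (c). Therefore
$$\langle K(\Phi_t)+\dot\beta,s\rangle=\sum_{j=1}^m\Big(\varepsilon_j^2\big(\langle[s,\phi_j],\phi_j\rangle+\langle s,r_j\rangle\big)+2\sum_{i>j}\varepsilon_j\varepsilon_i\operatorname{Re}\langle[s,\phi_j],\phi_i\rangle\Big).$$
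The $j$-th summand is real-linear in $s$ and bounded by $C\varepsilon_j^2\|s\|_1$. It vanishes for $s\in A_j$, by (b) and (c). So we may replace $s$ by $s-\pi_js$ in it, and (10) gives
$$|\langle K(\Phi_t)+\dot\beta,s\rangle|\le C\delta\|[s,\Phi_t]\|_1 .$$

Finally, (4) gives
$$|\langle K(D_t)-K(\Phi_t),s\rangle|\le C\delta\|[s,\Phi_t]\|_1+C\delta^2\|s\|_1,$$
and $\|[s,\Phi_t]\|_1\le\|[s,D_t]\|_1+C\delta\|s\|_1$. ∎

### Comparison with the flow

Let $h$ solve (1), and put $P=e^{-\beta/2}he^{-\beta/2}$. The map $e^{\beta/2}$ is a holomorphic isometry from $(D,h)$ to $(D_t,P)$. Hence
$$\dot P=-PK(D_t,P)-\tfrac12(\dot\beta P+P\dot\beta).$$
By (5),
$$(\partial_t+\Delta)\operatorname{tr}P=-\big|[P,D_t]P^{-1/2}\big|^2-\operatorname{tr}\big(P(K(D_t)+\dot\beta)\big), \tag{11}$$
$$(\partial_t+\Delta)\log\det P=-\operatorname{tr}\big(K(D_t)+\dot\beta\big). \tag{12}$$

**Integral bound.** Put $y=\int\operatorname{tr}P\,\omega$ and $Q=\|[P,D_t]P^{-1/2}\|$. Then $\|P\|_1\le y$, and $\|[P,D_t]\|_1\le Q\sqrt y$ by Cauchy–Schwarz. Integrate (11) and apply Lemma 5 with $s=P$:
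$$\dot y\le-Q^2+C\delta Q\sqrt y+C\delta^2y\le C'\delta^2y .$$
Since $\delta^2$ is integrable, $y$ is bounded.

**Upper bound.** By (3), $K(D_t)+\dot\beta$ is uniformly bounded. So (11) gives $(\partial_t+\Delta)\operatorname{tr}P\le C\operatorname{tr}P$. The scalar maximum principle and the boundedness of the heat kernel at time $1$ give
$$\operatorname{tr}P(t+1)\le e^{C}e^{-\Delta}\big(\operatorname{tr}P(t)\big)\le C'y(t).$$
Thus $P$ is uniformly bounded above.

**Lower bound.** The form $D_t-\phi_0$ has only nonzero weights, so it is traceless. By (3), $\operatorname{tr}K(D_t)=\operatorname{tr}K(\phi_0)=-\operatorname{tr}r_0$. Taking $s=1$ in (b) gives $\operatorname{tr}r_j=0$ for $j\ge1$. Hence the right side of (12) vanishes, and $\log\det P$ is bounded by the maximum principle. Together with the upper bound, this bounds every eigenvalue of $P$ away from zero. We have proved
$$C^{-1}e^{\beta}\le h\le Ce^{\beta}. \tag{13}$$

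### The filtration

Let $V_1,\dots,V_N$ be the joint eigenbundles of $r_0,\dots,r_m$. On $V_k$, the endomorphism $\beta$ is multiplication by a function $\beta_k\in\bigoplus\mathbb R\ell_j$. Number the $V_k$ so that $\beta_1<\dots<\beta_N$, and put $E_k=V_1\oplus\dots\oplus V_k$.

By (a), $\phi_0$ preserves $V_k$, and $D-\phi_0$ maps $V_k$ into $E_{k-1}$. So $E_k$ is a holomorphic subbundle and $E_k/E_{k-1}\cong(V_k,\phi_0)$. On this quotient $K(\phi_0)=-r_0$ is a constant scalar. Hence it is a direct sum of stable bundles of one slope $\mu_k$, and Chern–Weil gives $r_0|_{V_k}=4\pi(\mu(E)-\mu_k)/\mathrm{Vol}$.

Estimate (13) is (2) for this splitting. Since the $\beta_k$ increase, for any splitting $\sum e^{\beta_k}|v_k|^2$ is uniformly comparable to $\sum e^{\beta_k}|v\bmod E_{k-1}|^2$. So (2) holds for all splittings and all $H_k$.

Finally, (2) shows that a vector $v$ lies in $E_k\setminus E_{k-1}$ exactly when $\log h(t)(v,v)=\beta_k+O(1)$. This determines the filtration and its labels, and completes the proof of Theorem 1. ∎

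## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1 Higher dimension

**Theorem 6.** *Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $d$. Put $\mathrm{Vol}=\int\omega^d/d!$ and $\deg E=\int c_1(E)\wedge\omega^{d-1}/(d-1)!$. Suppose $E$ has a filtration by holomorphic subbundles whose quotients are slope-stable with non-increasing slopes. Then Theorem 1 holds for $E$.*

The semistable case is [L1, Theorem 1.1]. To my knowledge the unstable case has not been stated before for $d>1$.

*Proof.* Integrate against $\omega^d/d!$, and sum the formulas (3) over Kähler normal coordinates. Identities (3)–(5) do not require $D^2=0$, so they apply to $\Phi_t$. Replace the Narasimhan–Seshadri theorem by the same equivalence in dimension $d$, due to Donaldson, Uhlenbeck–Yau, Kobayashi and Lübke [D2, UY, Ko]. Sections 3 and 4 use the dimension nowhere else. ∎

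### 5.2 The algebraic description on a curve

We recall the definition from [HKKP2]. Let $L$ be a modular lattice of finite length, with a positive additive rank function on intervals. A *weight filtration* is a chain $0=a_0<\dots<a_N=1$ with real labels $\lambda_1<\dots<\lambda_N$ such that:

* **(W1)** $[a_{k-1},a_l]$ is complemented whenever $0\le\lambda_l-\lambda_k<1$.
* **(W2)** $\sum\lambda_k\operatorname{rk}[a_{k-1},a_k]=0$.
* **(W3)** $\sum\lambda_k\operatorname{rk}[a_{k-1},b_k]\le0$ for every tuple $b_k\in[a_{k-1},a_k]$ such that $[b_k,b_l]$ is complemented whenever $0<\lambda_l-\lambda_k\le1$.

The tuples giving equality in (W3) form a lattice $L'$, whose weight filtration refines that of $L$. Repeating until the lattice is complemented gives the *iterated weight filtration*. The labels of the $j$-th step are read as coefficients of $\ell_j$.

**Proposition 7.** *The filtration of Theorem 1 is the Harder–Narasimhan filtration, refined on each semistable quotient $S$ by the iterated weight filtration of the lattice of subbundles of $S$ of slope $\mu(S)$ (including $0$). The labels also agree.*

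*Proof.* The eigenvalues of $r_0$ give the Harder–Narasimhan filtration. The projection onto an eigenbundle of $r_0$ lies in every $A_j$. Restricting to that eigenbundle, and replacing $r_0$ and $\nu_0$ by $0$, gives data satisfying (a)–(c) for the corresponding quotient $S$. By §4 and uniqueness, we may therefore assume that $E$ is semistable, so that $r_0=0$ and $\nu_0=0$.

Identify projections with their images. For $1\le j\le m+1$, let $L_j$ be the lattice of $\alpha_j$-invariant projections in $A_j$.

**Step 1. An interval $[p,q]$ of $L_j$ is complemented if and only if $\alpha_jq\subset p$.**

If $\alpha_jq\subset p$, orthogonal complements serve. Conversely, if $[p,q]$ is complemented and $p\neq q$, then $q$ is the sum of the atoms $x$ of $[p,q]$. The spectral flag $(z_i)$ of the element $n$ of stage $j-1$ satisfies $\alpha_jz_i\subset z_{i-1}$. Take the least $i$ with $x\cap z_i\not\subset p$. Then $x=p+(x\cap z_i)$, and so $\alpha_jx\subset p+(x\cap z_{i-1})=p$.

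**Step 2. The spectral flag of $r_j$ is the unique weight filtration of $L_j$.**

A labelled chain in $L_j$ is the spectral flag of a Hermitian $r\in A_j$. By Step 1, (W1) says that $r\in R$, in the notation of Lemma 3. Again by Step 1, the tuples in (W3) are then exactly
$$b_k=a_{k-1}+\big(p\cap\ker(r-\lambda_k)\big),$$
where $p\in B$ is a $\psi$-invariant projection. The sum in (W3) is $\operatorname{tr}(rp)$. Thus (W2) and (W3) together are (7), which $r_j$ satisfies.

For uniqueness, recall that any two flags in a product of matrix algebras have a common splitting. After conjugating $\alpha_j$, two weight filtrations are therefore given by commuting $r$ and $r'$. The $(r'-r)$-weights of $\psi$ are $\le0$. Applying (7) to the spectral flag of $r'-r$ gives $\operatorname{tr}r(r'-r)\ge0$. Adding the symmetric inequality gives $r=r'$.

**Step 3. Passing to the next lattice.**

Use the notation $\phi,\eta,r,n,e_i,B$ of stage $j$, with $B=A_0$ if $j=0$. Put $p_i=e_1+\dots+e_i$. For $j\ge1$, Step 2 and the conjugations of stage $j$ identify $L_j'$ with
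$$M=\{(\phi+\eta)\text{-invariant projections }p\in B\text{ with }\operatorname{tr}(rp)=0\}.$$
For $j=0$, let $M$ be the lattice of holomorphic subbundles of $(E,\phi+\eta)$ of slope $\mu(E)$. We claim that $M=L_{j+1}$. The inclusion $L_{j+1}\subset M$ follows from (b).

The set $M$ is closed under fibrewise sum and intersection. For $j=0$ this is because maps between semistable bundles of equal slope have constant rank. For $j\ge1$ it follows from (7), because $\operatorname{tr}(rp)$ is a linear combination of dimensions. By construction $(p_i)$ is a maximal chain in $M$.

Let $G\in M$. Each $(G\cap p_i)+p_{i-1}$ equals $p_{i-1}$ or $p_i$. Let $p\in A_{j+1}$ be the sum of the $e_i$ for which it equals $p_i$. Then $G$ is the graph of a map $f=(1-p)fp$ with negative $n$-weights. We have $f\in B$; for $j\geq 1$, construct $f$ in each matrix factor of $B$. The idempotent $q=p+f$ has image $G$, and the invariance condition $(1-q)(\phi+\eta)q=0$ reads
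$$[f,\phi]=(1-q)\eta q .$$

Suppose the components of $f$ of $n$-weight $>-d$ lie in $A_{j+1}$, and let $b$ be the component of weight $-d$. Taking weight $-d$ in the last equation gives $[b,\phi]\in W_{j+1}$. Hence $[b,\phi]=0$ by (8). For $j\ge1$, equation (6) and $[b,r]=0$ give
$$\|[b,\phi]\|^2-\|[b^*,\phi]\|^2=\langle[[b^*,b],\phi],\phi\rangle=-\langle[b^*,b],r\rangle=0 .$$
For $j=0$ the two norms are equal by integration by parts, because the connection on $\operatorname{End}E$ is flat. So $b\in A_{j+1}$.

By induction $q\in A_{j+1}$. Thus $G$ is the image of a projection in $A_{j+1}$. It is invariant under $\phi$, hence under $\eta=\alpha_{j+1}$. This proves the claim.

The successive lattices of the iteration are therefore $L_1,\dots,L_{m+1}$, and the last is complemented since $\alpha_{m+1}=0$. The weight filtrations of the others are given by $r_1,\dots,r_m$. So the iterated weight filtration is the lexicographic filtration by the joint eigenvalues of the $r_j$, which is the filtration of §4. ∎
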